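\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Std}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}

\title{A Short Proof That Elementary Functions Ensure Punctual Standardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Passing from $(\N,S)$ to an isomorphic copy may change which functions are
primitive recursive, even when the new successor is primitive recursive. A copy
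for which no change occurs is called \emph{punctually standard}. Bazhenov,
Georgiev, Kaloci\'nski, Vatev and Wroc{\l}awski showed that a copy is punctually
standard as soon as the operations of a substitution basis for the elementary
functions are primitive recursive on it. Their proof goes through a punctually
categorical structure built by Kalimullin, Melnikov and Ng. We give a short direct
proof, which uses only the pigeonhole principle and the step-by-step simulation of
one loop program. It also confirms their conjecture that the Grzegorczyk class
$\E^2$ is a basis for punctual standardness.
\end{abstract}

\maketitle

\section{Introduction}

The natural numbers can be implemented in many ways, and the choice affects which
operations are easy to carry out. We model an implementation by a \emph{copy} of
$\Std=(\N,S)$, where $S$ is the successor. A copy is a structure $\A=(\N,S^\A)$
isomorphic to $\Std$. The unique isomorphism $c\colon\Std\to\A$ gives each number
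$n$ a code $c(n)$. It turns a function $f\colon\N^d\to\N$ into the operation $f^\A$
on codes determined by
\[
  f^\A(c(n_1),\dots,c(n_d))=c(f(n_1,\dots,n_d)).
\]

If $S^\A$ is computable, then so are $c$ and $c^{-1}$, and hence $f^\A$ is
computable exactly when $f$ is (see Shapiro~\cite{Shapiro}). For primitive
recursion this reasoning breaks down, because decoding $x$ requires an unbounded
search for the $n$ with $c(n)=x$. Indeed, it can happen that $S^\A$ is primitive
recursive and $c^{-1}$ is not \cite[Example~4.1(3)]{Foundations}. Bazhenov,
Georgiev, Kaloci\'nski, Vatev and Wroc{\l}awski introduced the following notions
to study this phenomenon.

\begin{definition}[\cite{BGKVW}]
A function $f$ is \emph{primitive recursive on $\A$} if $f^\A$ is primitive
recursive. A copy $\A$ is \emph{punctually standard} if the functions primitive
recursive on $\A$ are exactly the primitive recursive functions. A class $\F$ of
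primitive recursive functions is a \emph{basis for punctual standardness} if every
copy on which all members of $\F$ are primitive recursive is punctually standard.
\end{definition}

Many plausible candidates are not bases. For instance, a copy may fail to be
punctually standard although successor, addition, multiplication and order are all
primitive recursive on it \cite[Corollary~10]{BGKVW}. Our subject is the positive
theorem of \cite{BGKVW}, which answered a question of Grabmayr by supplying finite
bases made of familiar operations.

\subsection{Contributions}

We give a new proof of that theorem, and the same proof yields a stronger result.

\subsubsection*{Contribution 1}

A finite set of Kalm\'ar elementary functions is a \emph{substitution basis} for
the elementary functions if every elementary function can be obtained by
substitution from its members, projections and constants. By a result of
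Mazzanti~\cite[Corollary~4.8]{Mazzanti}, the functions $x+y$, $x\bmod y$, $x^2$,
$2^x$ form such a set.

\begin{restatable}[{\cite[Theorem~15]{BGKVW}}]{theorem}{thmMain}\label{thm:main}
If $\F$ is a substitution basis for the elementary functions, then $\F$ is a basis
for punctual standardness.
\end{restatable}

The original proof starts from a structure of Kalimullin, Melnikov and
Ng~\cite[Proposition~4.2]{KMN}, an infinite chain with finite cycles attached to
it. The cycle lengths are chosen in stages, in response to the running times of all
primitive recursive structures in the signature. Section~5 of \cite{BGKVW} checks
that this construction can be carried out by elementary functions, and then invokes
the punctual categoricity of the resulting structure.

Our proof needs no auxiliary structure and no enumeration of copies. The hypothesis
applies to \emph{every} elementary function, so we may fix the copy first and then
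choose a single function $g$ for it. We let a program search forever for numbers
with larger and larger codes, and take $g(n)$ to be its latest find after $n$ steps.
If $n$ is very large, then the code of $g(n)$ is large. Consequently $g^\A(x)$ yields
a bound on the search for $c^{-1}(x)$.

The ingredients have clear precedents. The pigeonhole search for a number with a
large code comes from the proof of \cite[Observation~5]{BGKVW}, where all primitive
recursive functions are assumed to be primitive recursive on the copy. Running a
computation for only $n$ steps on input $n$ is an old device, familiar from
Ladner's delayed diagonalization~\cite{Ladner}. The simulation of a program by
bounded recursion is also classical~\cite{Ritchie,MeyerRitchie}. What we add is the
observation that the pigeonhole search still bounds $c^{-1}$ after it has been
slowed down in this way.

\subsubsection*{Contribution 2}

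The function $g$ belongs to the second Grzegorczyk class $\E^2$. We therefore
obtain the following theorem, conjectured at the end of the introduction of
\cite{BGKVW}.

\begin{restatable}{theorem}{thmEtwo}\label{thm:E2}
The class $\E^2$ is a basis for punctual standardness. More precisely, if all
members of $\E^2$ are primitive recursive on a copy $\A$, then the isomorphism
$c\colon\Std\to\A$ and its inverse are primitive recursive.
\end{restatable}

Both theorems are proved in Section~\ref{sec:proof}.

\subsection*{Conclusions and Open Questions}

The proof shows that a class containing the successor is a basis whenever it can
follow a computation step by step, even at a very slow pace. Fast growth plays no
role, since our function satisfies $g(n)\le n$. The polynomial-time functions form
a basis for the same reason (Remark~\ref{rem:poly}). The argument says nothing
about classes that are too weak for such a simulation. In particular, it leaves
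open the conjecture of \cite{BGKVW} that Levitz's class is not a basis.

\section{Preliminaries}\label{sec:prelim}

We recall the standard facts that will be used.

The class $\E^2$ is the closure of the constants, the projections, $S$, $+$ and
$\times$ under substitution and bounded recursion. Bounded recursion is primitive
recursion whose result is bounded by a function already in the class. All functions
in $\E^2$ are elementary. The class contains the predecessor, Cantor's pairing
polynomial and the two unpairing functions, and it is closed under definition by
cases on equalities (see \cite{Grzegorczyk,Rose}). We code tuples of a fixed length
by iterating the pairing polynomial.

A \emph{loop program} is built from the assignments $X:=0$, $X:=Y$ and $X:=X+1$ by
concatenation and by the construct $\texttt{loop}\ X\ \texttt{do}\ Q\ \texttt{end}$.
Each loop has a private counter register $Z$ and is executed as
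\[
  Z:=X;\quad \texttt{while}\ Z\neq0\ \texttt{do}\ \ Z:=Z-1;\ Q\ \ \texttt{end}.
\]
A \emph{step} is the execution of one assignment or one test $Z\ne0$. Thus a loop
takes two steps, plus two for each iteration, in addition to the steps of its body.
Meyer and Ritchie~\cite{MeyerRitchie} proved that a function is primitive recursive
if and only if some loop program computes it, all registers other than the inputs
being initially $0$.

\section{Two Sufficient Conditions for Punctual Standardness}\label{sec:proof}

\subsection{Slowing Down a Primitive Recursive Function}

\begin{lemma}\label{lem:slow}
For every primitive recursive $r\colon\N\to\N$ there are a function $g\in\E^2$ and
a primitive recursive function $t$ such that, for all $n$ and $k$,
\begin{equation}\label{eq:slow}
  n\ge t(k)\quad\Longrightarrow\quad g(n)=r(j)\ \text{ for some } j\ge k.
\end{equation}
\end{lemma}

\begin{proof}
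Let $Q$ be a loop program computing $r$, with input register $X$ and output
register $Y$. Take two new registers $K$ and $R$, and let $P$ be the loop program
\[
  \text{set the registers of $Q$ to $0$};\quad X:=K;\quad Q;\quad R:=Y;\quad K:=K+1.
\]
Start with all registers equal to $0$ and repeat $P$ forever. For $j=0,1,\dots$,
pass number $j$ writes $r(j)$ into $R$, and nothing else changes $R$. Hence
\eqref{eq:slow} holds for
\[
  g(n)=\text{the content of $R$ after $n$ steps},\qquad
  t(k)=\text{the total number of steps in passes $0,\dots,k$}.
\]

To compute $t(k)$, insert into $P$ increments of a new register that count the
steps, and run the resulting program $k+1$ times. This is a loop program, so $t$ is
primitive recursive.

To compute $g(n)$, let $C(n)$ code the configuration after $n$ steps: the position
in $P$ and the contents of the finitely many registers, counters included. A step
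raises the largest content by at most $1$, so after $n$ steps every register holds
at most $n$. Thus $C(n)$ is bounded by a polynomial in $n$. Moreover,
$C(n+1)=h(C(n))$, where $h$ is defined by finitely many cases from constants,
pairing, unpairing, successor and predecessor, and so lies in $\E^2$. By bounded
recursion, $C\in\E^2$. Since $g(n)$ is a fixed coordinate of $C(n)$, also
$g\in\E^2$.
\end{proof}

\subsection{Bounding the Inverse Isomorphism}

\thmEtwo*

\begin{proof}
As $S\in\E^2$ and $c(n+1)=S^\A(c(n))$, the function $c$ is primitive recursive.
One of the $k+2$ distinct numbers $c(0),\dots,c(k+1)$ exceeds $k$. Therefore
\[
  r(k)=\mu m\le k+1\;[\,c(m)>k\,]
\]
is primitive recursive and satisfies $c(r(k))>k$ for all $k$. Take $g$ and $t$
from Lemma~\ref{lem:slow}. By \eqref{eq:slow},
\[
  n\ge t(k)\quad\Longrightarrow\quad c(g(n))>k.
\]
The right-hand side is false for $k=c(g(n))$, so $n<t(c(g(n)))$ for every $n$.
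Putting $n=c^{-1}(x)$, we get
\[
  c^{-1}(x)<t(g^\A(x))\qquad\text{for every }x.
\]
Since $g\in\E^2$, the function $g^\A$ is primitive recursive by hypothesis. Hence
so is
\[
  c^{-1}(x)=\mu n<t(g^\A(x))\;[\,c(n)=x\,].
\]
Finally, each of $f$ and $f^\A$ is obtained from the other by composing with $c$
and $c^{-1}$. So $f$ is primitive recursive if and only if $f^\A$ is, and $\A$ is
punctually standard.
\end{proof}

\thmMain*

\begin{proof}
Suppose that the members of $\F$ are primitive recursive on $\A$. The map
$f\mapsto f^\A$ fixes projections, sends constants to constants and commutes with
substitution. Hence every elementary function, and in particular every member of
$\E^2$, is primitive recursive on $\A$. By Theorem~\ref{thm:E2}, $\A$ is punctually
standard.
\end{proof}

\subsection{Consequences}

A structure of finite signature is \emph{punctual} if its domain is $\N$ and its
operations and relations are primitive recursive. It is \emph{punctually
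categorical} if any two of its punctual copies are isomorphic via a primitive
recursive map with a primitive recursive inverse. We recover the following
consequence noted in \cite{BGKVW}.

\begin{corollary}\label{cor:cat}
If $\F$ is a substitution basis for the elementary functions, then $(\N,\F)$ is
punctually categorical.
\end{corollary}

\begin{proof}
Let $c$ be an isomorphism from $(\N,\F)$ onto a punctual structure $\B$, and put
$\A=(\N,c\circ S\circ c^{-1})$. For $f\in\F$, the function $f^\A$ is an operation
of $\B$, so it is primitive recursive. As in the preceding proof, all members of
$\E^2$ are then primitive recursive on $\A$. By Theorem~\ref{thm:E2}, $c$ and
$c^{-1}$ are primitive recursive. Given two punctual copies, compose one such
isomorphism with the inverse of the other.
\end{proof}

For Mazzanti's basis, the structure $(\N,\F)$ is rigid and is generated by $0$
and $1$, because it includes addition. So the existence of an infinite rigid
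finitely generated punctually categorical structure, first shown in \cite{KMN},
follows as well.

\begin{remark}\label{rem:poly}
Let $|n|$ denote the binary length of $n$. Implication \eqref{eq:slow} remains true
if $g(n)$ is replaced by $g(|n|)$ and $t(k)$ by $2^{t(k)}$. The function
$n\mapsto g(|n|)$ is computable in polynomial time, by simulating $|n|$ steps on
registers that hold at most $|n|$. The proof of Theorem~\ref{thm:E2} applies its
hypothesis only to $S$ and $g$. It therefore also shows that the polynomial-time
computable functions form a basis for punctual standardness.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Foundations}
N.~Bazhenov, R.~Downey, I.~Kalimullin and A.~Melnikov,
\emph{Foundations of online structure theory},
Bull. Symb. Log. \textbf{25} (2019), 141--181.

\bibitem{BGKVW}
N.~Bazhenov, I.~Georgiev, D.~Kaloci\'nski, S.~Vatev and M.~Wroc{\l}awski,
\emph{Punctually standard and nonstandard models of natural numbers},
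arXiv:2603.10589 (2026).

\bibitem{Grzegorczyk}
A.~Grzegorczyk,
\emph{Some classes of recursive functions},
Rozprawy Mat. \textbf{4} (1953).

\bibitem{KMN}
I.~Kalimullin, A.~Melnikov and K.~M.~Ng,
\emph{Algebraic structures computable without delay},
Theoret. Comput. Sci. \textbf{674} (2017), 73--98.

\bibitem{Ladner}
R.~E.~Ladner,
\emph{On the structure of polynomial time reducibility},
J. ACM \textbf{22} (1975), 155--171.

\bibitem{Mazzanti}
S.~Mazzanti,
\emph{Plain bases for classes of primitive recursive functions},
Math. Log. Q. \textbf{48} (2002), 93--104.

\bibitem{MeyerRitchie}
A.~R.~Meyer and D.~M.~Ritchie,
\emph{The complexity of loop programs},
Proc. 22nd ACM National Conference (1967), 465--469.

\bibitem{Ritchie}
R.~W.~Ritchie,
\emph{Classes of predictably computable functions},
Trans. Amer. Math. Soc. \textbf{106} (1963), 139--173.

\bibitem{Rose}
H.~E.~Rose,
\emph{Subrecursion: Functions and Hierarchies},
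Clarendon Press, Oxford, 1984.

\bibitem{Shapiro}
S.~Shapiro,
\emph{Acceptable notation},
Notre Dame J. Formal Logic \textbf{23} (1982), 14--20.

\end{thebibliography}

\end{document}
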